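\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf{e}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\db}{\mathbf{d}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1} (#2).\ }

\begin{document}

\title[Vortex cores and boojums in thin nematic films]
{Dimensional reduction, vortex cores and boojums\\ in the Oseen-Frank model\\ with anchoring of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-constant Oseen-Frank energy on a thin slab, with planar anchoring on the two faces and a lateral datum of degree $d>0$. Canevari and Segatti proved that minimizers develop $d$ vortices, placed according to the Renormalized Energy, provided that the anchoring is weak compared with the inverse thickness. We remove this restriction, include strong anchoring, and identify the $\Gamma$-limit. We also determine the inner structure of the defects. In every regime, each vortex core converges to a unique axially symmetric profile, and strong anchoring produces exactly $2d$ boojums. The main ingredient is a symmetry theorem: in a circular cylinder with radial datum the minimizer is unique up to a reflection, for all values of the radius, the thickness and the anchoring strength.

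\smallskip\noindent
{\bf Keywords:} $\Gamma$-Convergence; Nematics; Dimension Reduction; Boojums; Symmetry of minimizers.

\smallskip\noindent
{\bf MSC:} 49J45 (58E20; 82D30; 35Q56).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded, smooth, simply connected domain, let $I:=(0,1)$ and $Q:=\Omega\times I$. Given parameters $p=(\eps,\eta)$, a set $A\subset\R^2$ and a map $U=(u,U_3)\colon A\times I\to\S^2$, consider the energy
\begin{equation}\label{eq:F}
F_p(U;A):=\frac12\int_{A\times I}\Big(|DU|^2+\frac1{\eta^2}|\partial_zU|^2\Big)\d x
+\frac1{2\eps^2}\int_{A\times\{0,1\}}U_3^2\d x'.
\end{equation}
Here $x=(x',z)$, and $D$ is the gradient in $x'$. We let $p$ range in $\mathcal P:=[0,\infty)^2\setminus\{0\}$. When $\eps=0$, the last term stands for the constraint $U_3=0$ on the two faces (strong anchoring). When $\eta=0$, a case that will occur only as a limit, the second term stands for the constraint $\partial_zU=0$. We minimize $F_p:=F_p(\cdot\,;\Omega)$ in
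\[
\mathcal A_g:=\{U\in H^1(Q;\S^2)\colon U=(g(x'),0)\ \text{on }\partial\Omega\times I\},
\]
where $g\in H^{1/2}(\partial\Omega;\S^1)$ has degree $d>0$.

This problem was studied by Canevari and Segatti~\cite{CS}, in the limit $\eps\to0$ and under the assumption
\begin{equation}\label{eq:CS}
\sqrt2\,\eta\le\eps .
\end{equation}
They proved \cite[Theorem~1.1]{CS} that minimizers have the same limits as the Ginzburg-Landau minimizers of Bethuel, Brezis and H\'elein~\cite{BBH}. These are canonical harmonic maps with $d$ singular points, which minimize the Renormalized Energy $W_g$. Two questions were left open in~\cite{CS}. The first is what happens when \eqref{eq:CS} fails, and in particular whether surface defects (boojums) appear. The second is whether the core energy, and hence the $\Gamma$-limit, depends on the choice of a subsequence.

We answer both questions, and we describe the minimizers inside the vortex cores. The size of a core is
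\[
\ell:=|p|=\sqrt{\eps^2+\eta^2}.
\]
In Section~\ref{ssec:profiles} we associate with each $p\in\mathcal P$ and $R\in(0,\infty]$ an axially symmetric map
\[
V_{p,R}(x)=\Big(\cos\psi_{p,R}(r,z)\,\frac{x'}{r},\ \sin\psi_{p,R}(r,z)\Big),\qquad r=|x'|,
\]
where $\psi_{p,R}$ is the unique minimizer of a scalar problem on $B_R\times I$. We write $V_p:=V_{p,\infty}$. The \emph{core energy}
\[
\gamma(p):=\lim_{K\to\infty}\big(F_p(V_p;B_K)-\pi\log K\big)
\]
is a finite, continuous function on $\mathcal P$.

\begin{theorem}\label{th:main}
Let $p_n=(\eps_n,\eta_n)\to(0,0)$ be any sequence with $\eps_n\ge0$, $\eta_n>0$, and let $\ell_n:=|p_n|$. Let $U_n$ minimize $F_{p_n}$ in $\mathcal A_g$, with the sign of the third component chosen so that $U_{n,3}\ge0$. Then
\begin{equation}\label{eq:expansion}
F_{p_n}(U_n)=\pi d\,|\log\ell_n|+\min W_g+d\,\gamma(p_n/\ell_n)+o(1).
\end{equation}
Moreover, along a subsequence, $p_n/\ell_n\to\omega\in\mathcal P$ and there are distinct points $a_1,\dots,a_d\in\Omega$ with the following properties.
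\begin{enumerate}[label=(\roman*)]
\item $U_n\to(u^*,0)$ strongly in $L^q(Q)$ for all $q<\infty$, and strongly in $H^1$ away from the segments $\{a_j\}\times I$.
\item $u^*$ is the canonical harmonic map with datum $g$ and a singularity of degree one at each $a_j$.
\item The points $a_1,\dots,a_d$ minimize $W_g$.
\item There are points $b_{n,j}\to a_j$ and rotations $\mathcal R_j$ about the vertical axis such that, for every $K>0$,
\[
U_n(b_{n,j}+\ell_nx',z)\to\mathcal R_jV_\omega(x',z)\quad\text{strongly in }H^1(B_K\times I).
\]
\item There are no other defects: if $\min_j|b_n-b_{n,j}|/\ell_n\to\infty$, then $F_{p_n}(U_n;B_{\ell_n}(b_n)\cap\Omega)\to0$.
\end{enumerate}
\end{theorem}

Statements (iv) and (v) are new also under the assumption~\eqref{eq:CS}. They rest on the following result, in which no parameter is small.

\begin{theorem}\label{th:cylinder}
Let $\Omega=B_R$ and $g(x')=x'/|x'|$. For all $R>0$, $\eps\ge0$ and $\eta>0$, the functional $F_p$ has exactly two minimizers in $\mathcal A_g$. They are $V_{p,R}$ and its reflection in the horizontal plane of the target.
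\end{theorem}

When $\eps>0$, minimizers are continuous up to the faces, by a local regularity result of Contreras, Lamy and Rodiac~\cite{CLR}. Boojums are therefore confined to the case $\eps=0$, where we can count them.

\begin{theorem}\label{th:boojums}
Let $\eps=0$ and let $g$ be Lipschitz. If $\eta$ is small enough, every minimizer of $F_p$ in $\mathcal A_g$ has exactly $2d$ singular points in $\Omega\times[0,1]$. In the notation of Theorem~\ref{th:main}, for each $j$ there is one on each face, at horizontal distance $o(\eta_n)$ from $b_{n,j}$. For a general $g\in H^{1/2}(\partial\Omega;\S^1)$, the same holds in the region where $\operatorname{dist}(x',\partial\Omega)>\eta$.
\end{theorem}

\begin{remark}[On the uniqueness of the $\Gamma$-limit]\label{rk:gamma}
Theorem~\ref{th:Gamma} below shows that the energy of $N$ vortices, minus $N\gamma(p_n)$, $\Gamma$-converges to $W_g$ along the whole sequence. By scaling, $\gamma(\eps,\eta)=\pi\log(1/\eps)+\gamma(1,\eta/\eps)$ for $\eps>0$. The function $\gamma(1,\cdot)$ is continuous and strictly decreasing (Remark~\ref{rk:strict}). Hence the core energy of~\cite{CS} is independent of the subsequence if and only if $\eta/\eps$ has a limit.
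\end{remark}

Compactness without \eqref{eq:CS} is elementary once $\eps$ is replaced by $\ell$ (Lemma~\ref{lem:GL}). The main work is the analysis of the core. On each horizontal slice we rearrange the angle that $U$ makes with the horizontal plane. This may increase the energy of the phase, but the increase is controlled by the perimeters of the level sets. The isoperimetric inequality compensates for it as soon as $r\tan\psi_{p,R}$ is nonincreasing in $r$, and we prove this monotonicity by the maximum principle.

For planar Ginzburg-Landau vortices, radial symmetry is due to Mironescu~\cite{Mir} in the whole plane and to Chen, Liu, Wei and Yang~\cite{CLWY} in a disk; see also~\cite{IN}, and \cite{IR} for cylinders. Murakami~\cite{Mur} treats the magnetic case by rearranging the modulus and comparing with convex sets, which is the closest method to ours that we know. Skyrmions are treated by calibration in~\cite{DMSS}. None of these works involves an anchoring term, which makes our profile genuinely three-dimensional. We borrow several classical tools: the ball construction of Jerrard~\cite{Jer} and Sandier~\cite{San}, here run with convex sets; hidden convexity and Picone's identity~\cite{BO,INSZ}; doubling of variables~\cite{IL}; and a blow-up argument to separate singularities, in the spirit of~\cite{AL}. The scheme of the $\Gamma$-convergence proof is that of \cite{AP,CS}. The limit $\eta=0$ is the easy-plane model of~\cite{HL}. For boojums in other geometries, see~\cite{ABG,BCS}. Unequal elastic constants and curved shells are not covered here.

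\subsection{Notation}
$B_r(a)$ is a disk in $\R^2$, and $B_r:=B_r(0)$. We set $H(x):=(x'/r,0)$ and $\bar u:=\int_0^1u\d z$. The sum of the last two terms of \eqref{eq:F}, those containing $\eta$ and $\eps$, is denoted by $G_p(U;A)$. The \emph{tilt} of $U$ is $\psi:=\arcsin|U_3|\in[0,\pi/2]$, and its \emph{direction} is $\e:=u/|u|$. Each partial derivative satisfies
\begin{equation}\label{eq:split}
|\partial U|^2=|\partial\psi|^2+\cos^2\psi\,|\partial\e|^2\quad\text{a.e.},
\end{equation}
where the last term is zero on $\{u=0\}$. We denote by $\mathcal H_R$ the class $\mathcal A_g$ for $\Omega=B_R$ and $g=x'/r$. Its elements are extended by $H$ for $r>R$.

\section{Nematic liquid crystals on a thin slab: the anchoring regimes}

In the variable $y=\eta z$, the functional $\eta F_p$ is
\begin{equation}\label{eq:phys}
\frac12\int_{\Omega\times(0,\eta)}|\nabla U|^2+\frac\lambda2\int_{\Omega\times\{0,\eta\}}U_3^2,\qquad\lambda:=\frac{\eta}{\eps^2}.
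\end{equation}
This is the one-constant Oseen-Frank energy of a film of thickness $\eta$, with planar anchoring of strength $\lambda$; see \cite[Section~2]{CS}. The quantity $\lambda\eta=\eta^2/\eps^2$ is the ratio between the thickness and the extrapolation length $1/\lambda$. Assumption \eqref{eq:CS} restricts it to $(0,1/2]$, whereas we allow any value in $(0,\infty]$.

A horizontal dilation by $\mu>0$ gives
\begin{equation}\label{eq:scaling}
F_p(U;A)=F_{p/\mu}\big(U(\mu\,\cdot,\cdot);A/\mu\big).
\end{equation}
Thus, at the scale $\ell$, the only parameter left is $p/\ell$. It ranges in a quarter of a circle, whose endpoints are the two-dimensional model $(1,0)$ and strong anchoring $(0,1)$.

\section{Preliminaries}

\subsection{Existence of minimizers}
Maps of finite energy in $\mathcal A_g$ are constructed in Step~3 of the proof of Theorem~\ref{th:Gamma}, so the direct method applies. We recall the argument of \cite[Proposition~5.1]{CS}, which also covers $\eps=0$. If $U$ is a minimizer, so is $(u,|U_3|)$, and the latter is smooth in $Q$ because it takes values in a hemisphere~\cite{GS}. The function $|U_3|$ is superharmonic in the variables $(x',y)$, and it is not identically zero since $d\neq0$. Hence $U_3$ has a strict sign and $U$ is smooth in $Q$.

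\subsection{A Ginzburg-Landau bound in all regimes}
Let
\[
GL_\ell(w;A):=\int_A\Big(\frac12|Dw|^2+\frac1{4\ell^2}(1-|w|^2)^2\Big)\d x'.
\]

\begin{lemma}\label{lem:GL}
For $p\in\mathcal P$, $\ell=|p|$ and any $\S^2$-valued map $U$,
\[
\int_{A\times I}|U-(\bar u,0)|^2=\int_A(1-|\bar u|^2)\le2\ell^2G_p(U;A),\qquad GL_\ell(\bar u;A)\le F_p(U;A).
\]
\end{lemma}
\begin{proof}
For $f\in H^1(I)$ and $z<1/2$ we have $f(z)^2\le2f(0)^2+2z\int_0^{1/2}f'^2$, and similarly for $z>1/2$. Hence $\int_If^2\le f(0)^2+f(1)^2+\frac14\int_If'^2$. Together with Poincar\'e's inequality, this gives
\[
1-|\bar u|^2=\int_I\big(U_3^2+|u-\bar u|^2\big)\d z\le U_3(\cdot,0)^2+U_3(\cdot,1)^2+\int_I|\partial_zU|^2\d z.
\]
The first claim follows. The second follows from the first, from Jensen's inequality and from $(1-|\bar u|^2)^2\le1-|\bar u|^2$.
\end{proof}

\subsection{Canonical harmonic map and Renormalized Energy}
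Let $\a=(a_1,\dots,a_N)$ be distinct points of $\Omega$, and let $\db\in\{\pm1\}^N$ with $\sum d_j=d$. The canonical harmonic map~\cite{BBH} is
\[
u^*=\exp(i\vartheta)\prod_j\Big(\frac{x'-a_j}{|x'-a_j|}\Big)^{d_j},
\]
where $\vartheta\in H^1(\Omega)$ is harmonic and $u^*=g$ on $\partial\Omega$. With $\Omega_\rho:=\Omega\setminus\bigcup_j\bar B_\rho(a_j)$, the Renormalized Energy is
\[
W_g(\a,\db):=\lim_{\rho\to0}\Big(\frac12\int_{\Omega_\rho}|Du^*|^2+\pi N\log\rho\Big).
\]
In Theorem~\ref{th:main}, $N=d$ and all $d_j=1$.

We use the following known facts; see \cite{Jer,San,JS}, \cite[Theorems~5.3 and~6.1]{AP} and \cite[Section~4]{CS}.

\begin{prop}\label{prop:GL}
Let $A$ be a bounded smooth domain and $\ell_n\to0$. Suppose that $|w_n|\le1$ and $GL_{\ell_n}(w_n;A)\le\pi N|\log\ell_n|+C$.
\begin{enumerate}[label=(\alph*)]
\item Along a subsequence, $\det Dw_n\to\pi\sum_jd_j\delta_{a_j}$ in $\mathcal D'(A)$, with nonzero integers $d_j$ and $\sum|d_j|\le N$.
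\item Suppose also that $A=\Omega$ and $w_n=g$ on $\partial\Omega$. If $N=d$, there are exactly $d$ points $a_j\in\Omega$, and all $d_j=1$.
\item Suppose that $A=\Omega$, $w_n=g$ on $\partial\Omega$, and that there are exactly $N$ points $a_j\in\Omega$. Then, for all small $\rho$,
\[
\liminf_n\big(GL_{\ell_n}(w_n;B_\rho(a_j))-\pi\log(\rho/\ell_n)\big)\ge-C_0,
\]
with $C_0$ independent of $\rho$. Along a subsequence, $w_n$ converges in $L^2(\Omega)$, and weakly in each $H^1(\Omega_\rho)$, to an $\S^1$-valued map of degree $d_j$ around $a_j$.
\end{enumerate}
\end{prop}

\section{The vortex core}

\subsection{Axially symmetric profiles and Core Energy}\label{ssec:profiles}
For $R\in(0,\infty]$, let $X_R$ be the set of functions $\psi\in H^1(\R^2\times I;[0,\pi/2])$ that depend only on $(r,z)$ and vanish for $r\ge R$. Set $U_\psi:=(\cos\psi\,x'/r,\sin\psi)$ and
\[
E_p(\psi):=\frac12\int_{\R^2\times I}\Big(|D\psi|^2+\frac{\cos^2\psi-\mathbf 1_{\{r>1\}}}{r^2}\Big)+G_p(U_\psi;\R^2),
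\qquad\gamma(p,R):=\inf_{X_R}E_p.
\]
Then $F_p(U_\psi;B_K)-\pi\log K\to E_p(\psi)$ as $K\to\infty$, with equality as soon as $K\ge R$. The infimum is less than $+\infty$. Indeed, for $\eps>0$ there are competitors independent of $z$, and for $\eps=0$ one can cut off the function $\arctan(\min(z,1-z)/r)$.

We write $(p_n,R_n)\to(p,R)$ when $p_n\to p$ in $\mathcal P$, $R_n\to R$, and $R_n\ge R$ in case $R<\infty$. We call $(p,R)$ \emph{regular} if $\eps>0$, $\eta>0$ and $R<\infty$.

\begin{lemma}\label{lem:profile}
$E_p$ has a unique minimizer $\psi_{p,R}$ in $X_R$. On $\{0<r<R,\ z\in I\}$ it is smooth and takes values in $(0,\pi/2)$. If $(p_n,R_n)\to(p,R)$, then $\gamma(p_n,R_n)\to\gamma(p,R)$ and $\psi_{p_n,R_n}\rightharpoonup\psi_{p,R}$ in $H^1$.
\end{lemma}
\begin{proof}
The only negative term of $E_p$ comes from $\int_{\{r>1\}}r^{-2}\sin^2\psi$. For $K\ge1$ this integral is at most $2\pi\log K+K^{-2}\int\sin^2\psi$, and $\int\sin^2\psi\le2\ell^2G_p$ by Lemma~\ref{lem:GL}. So $E_p$ is coercive on $H^1$, locally uniformly in $p$, and the negative term is weakly continuous. The other terms are lower semicontinuous, jointly in $p$ and $\psi$. In particular, minimizers exist.

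Truncation shows that the constraint $0\le\psi\le\pi/2$ can be dropped. Hence, for $0<r<R$, a minimizer solves
\begin{equation}\label{eq:psi}
\psi_{rr}+r^{-1}\psi_r+\eta^{-2}\psi_{zz}+r^{-2}\sin\psi\cos\psi=0.
\end{equation}
(If $\eta=0$, the third term is replaced by $-2\eps^{-2}\sin\psi\cos\psi$.) It is not constant, so $0<\psi<\pi/2$ by the strong maximum principle.

Given two minimizers, define $\psi$ by $2\sin^2\psi=\sin^2\psi_1+\sin^2\psi_2$. Since $|\partial\psi|^2=|\partial\sin\psi|^2+|\partial\cos\psi|^2$, we have $2|\partial\psi|^2\le|\partial\psi_1|^2+|\partial\psi_2|^2$. The other terms of $E_p$ are affine in $\sin^2\psi$. So equality holds, which means that $\sin\psi_1/\sin\psi_2$ and $\cos\psi_1/\cos\psi_2$ are constant. As $\psi_1$ is not constant, $\psi_1=\psi_2$.

Finally, $E_{p_n}(\psi)\to E_p(\psi)$ whenever $E_p(\psi)<\infty$, and compactly supported functions are dense in energy. This gives $\limsup\gamma(p_n,R_n)\le\gamma(p,R)$. Semicontinuity and uniqueness give the rest.
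\end{proof}

This defines $V_{p,R}:=U_{\psi_{p,R}}$ and $\gamma(p)=\gamma(p,\infty)\le\gamma(p,R)$. By \eqref{eq:scaling},
\begin{equation}\label{eq:gscaling}
\gamma(p,R)=\gamma(p/\mu,R/\mu)-\pi\log\mu\qquad\text{for all }\mu>0.
\end{equation}

\begin{remark}\label{rk:strict}
Let $\eta'>\eta$ and suppose $\gamma(1,\eta')\ge\gamma(1,\eta)$. Then $\psi_{(1,\eta),\infty}$ also minimizes $E_{(1,\eta')}$, and it is independent of $z$. This contradicts the natural boundary condition $\partial_\nu\psi=-\eta'^2\sin\psi\cos\psi$ on the faces. So $\gamma(1,\cdot)$ is strictly decreasing.
\end{remark}

For $0<r<R$ and $z\in I$ we define
\[
v_{p,R}:=r\tan\psi_{p,R},\qquad
k_{p,R}:=-\frac{r\,\partial_r\psi_{p,R}}{\sin\psi_{p,R}\cos\psi_{p,R}}=1-\frac{r\,\partial_rv_{p,R}}{v_{p,R}}.
\]
In the next two proofs we use the variables of \eqref{eq:phys}. There, $\mathcal L:=\partial_r^2+3r^{-1}\partial_r+\partial_y^2$ is the Laplacian of $\R^4\times\R$, acting on functions that are radial in $\R^4$.

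\begin{lemma}\label{lem:picone}
Let $(p,R)$ be regular, $\psi_0:=\psi_{p,R}$, $k:=k_{p,R}$ and $\alpha:=\pi/2-\psi_0$. Then $\alpha\in C^1([0,R]\times[0,1])$. For $r<R$, the function $\alpha/r$ is smooth up to the axis and the faces, and $2\arctan(r/R)\le\alpha<\pi/2$. Moreover, every $\psi\in X_R$ with finite energy satisfies
\begin{equation}\label{eq:picone}
2E_p(\psi)-2\gamma(p,R)\ge\int_{B_R\times I}\Big(\psi_r+\frac kr\sin\psi\cos\psi\Big)^2+\frac{k^2}{r^2}\big(\sin^2\psi-\sin^2\psi_0\big)^2.
\end{equation}
\end{lemma}
\begin{proof}
We construct a solution with these properties. By \eqref{eq:picone}, it is then the minimizer.

\step1{Construction}
We look for $\alpha$ with $\Delta\alpha=r^{-2}\sin\alpha\cos\alpha$, with $\partial_\nu\alpha=\lambda\sin\alpha\cos\alpha$ on the faces, and with $\alpha=\pi/2$ at $r=R$. In terms of $b:=\log\tan(\alpha/2)$, the first two conditions read
\begin{equation}\label{eq:b}
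\Delta b+\cos\alpha\,(|\nabla b|^2-r^{-2})=0,\qquad\partial_\nu b=\lambda\cos\alpha.
\end{equation}
The choice $b=\log(r/R)$ gives a subsolution. Next, let $4A=\lambda^2+2\lambda/\eta$ and $\rho=\min(R,A^{-1/2})$. For large $C$, set
\[
b=\min\big\{0,\ \log(Cr)+\lambda(y-\eta/2)^2/\eta-Ar^2\big\}\ \text{ for }r\le\rho,\qquad b=0\ \text{ for }r\ge\rho.
\]
Where $b<0$, we have $\Delta b=-\lambda^2$, $|\nabla b|^2-r^{-2}\le\lambda^2$ and $\partial_\nu b=\lambda$. So this is a supersolution, and it lies above the subsolution.

For $q:=\alpha/r$ the problem becomes
\[
-\mathcal Lq=r^{-3}\big(rq-\sin(rq)\cos(rq)\big),\qquad\partial_\nu q=\lambda r^{-1}\sin(rq)\cos(rq).
\]
The right-hand sides are smooth functions of $(r^2,q)$, and both barriers are bounded in this variable. Monotone iteration gives a bounded solution between them, which is smooth for $r<R$. Odd reflection of $\pi/2-\alpha$ across $r=R$, with $W^{2,s}$ estimates for the Neumann problem, gives $C^1$ regularity up to $r=R$. The strong maximum principle and Hopf's lemma give $\alpha<\pi/2$ for $r<R$.

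\step2{Picone's identity}
Let $f_0=\cos\psi_0$, $h_0=\sin\psi_0$ and $\mu=|\nabla\psi_0|^2+f_0^2/r^2$, which is bounded. Then
\[
-\Delta f_0+r^{-2}f_0=\mu f_0,\quad-\Delta h_0=\mu h_0,\qquad
\partial_\nu f_0=\lambda h_0^2f_0,\quad\partial_\nu h_0=-\lambda f_0^2h_0 .
\]
At $r=R$ we have $\partial_rf_0=0$. Let $f=\cos\psi$ and $h=\sin\psi$. Test the first equation with $f^2/f_0$, cut off near the axis; the error tends to zero because $f/r\in L^2$. Test the second with $h^2/(h_0+\delta)$, which vanishes at $r=R$, and let $\delta\to0$. Add the results, using $f^2+h^2=1$ and $f_0^2h^2-h_0^2f^2=h^2-h_0^2$. Keeping only the radial derivatives in the remainder, we obtain
\[
2E_p(\psi)-2E_p(\psi_0)\ge\int_{B_R\times I}|Z|^2,\qquad
Z:=\Big(f_r-f\frac{\partial_rf_0}{f_0},\ h_r-h\frac{\partial_rh_0}{h_0}\Big).
\]
We have $\partial_rf_0/f_0=kh_0^2/r$ and $\partial_rh_0/h_0=-kf_0^2/r$. So the components of $Z$ in the orthonormal basis $(-h,f)$, $(f,h)$ are $\psi_r+kfh/r$ and $k(h^2-h_0^2)/r$. This is \eqref{eq:picone}.
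\end{proof}

The next lemma is the key property of the profile. The hedgehog $x/|x|$, for which $v=y$ and $k=1$, shows that it is sharp.

\begin{lemma}\label{lem:mono}
For every $p\in\mathcal P$ and $R\in(0,\infty]$, the function $v=v_{p,R}$ satisfies
\[
-1\le\partial_rv\le0,\qquad|\partial_zv|\le\eta.
\]
In particular, $k_{p,R}\ge1$. For each $z\in I$, the function $\psi_{p,R}(\cdot,z)$ decreases from $\pi/2$ to $0$ on $(0,R)$, with negative derivative. If $(p_n,R_n)$ are regular and converge to $(p,R)$, then $k_{p_n,R_n}\to k_{p,R}$ locally uniformly in $(0,R)\times I$.
\end{lemma}
\begin{proof}
In Steps 1--3, $(p,R)$ is regular. Then $v=r\cot\alpha$ is smooth and positive for $r<R$, up to the axis and the faces, and it vanishes at $r=R$. A direct computation gives
\begin{equation}\label{eq:v}
\mathcal Lv=\frac{N}{r^2+v^2},\quad N:=2v(v_r^2+v_y^2-1)+4rv_r,\qquad\partial_\nu v=-\lambda v .
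\end{equation}

\step1{A lower bound on $v_r$}
The function $\kappa:=r\alpha_r/\sin\alpha=rb_r$ is continuous on $[0,R]\times[0,\eta]$. It equals $1$ at $r=0$. It is at most $1$ at $r=R$, by comparison with $2\arctan(r/R)$. Apply $r\partial_r$ to \eqref{eq:b}. On the faces we get $\partial_\nu\kappa=-\lambda\kappa\sin^2\alpha$, and at an interior critical point of $\kappa$ we get
\[
r^2(\kappa_{rr}+\kappa_{yy})=(2\cos\alpha+\kappa\sin^2\alpha)(\kappa^2-1)+r^2\kappa\,b_y^2\sin^2\alpha .
\]
So $\kappa$ cannot have a maximum larger than $1$. Since $k=\kappa/\cos\alpha$, it follows that $-rv_r\le\sqrt{r^2+v^2}-v$. Therefore
\begin{equation}\label{eq:vr}
-v_r\le1,\qquad-vv_r\le r/2.
\end{equation}

\step2{A barrier}
We claim that
\begin{equation}\label{eq:barrier}
v\le\lambda^{-1}+\min(y,\eta-y).
\end{equation}
Let $\lambda'<\lambda$, and suppose that $v/(y+1/\lambda')$ has a maximum $M>1$. It is not attained at $y=\eta$, where $v_y<0$. It is not attained at $y=0$, where we would have $v_y=M\lambda/\lambda'>M$. At any other maximum point $v_r=0$, $v_y=M$ and $\mathcal Lv\le0$, against \eqref{eq:v}. We let $\lambda'\to\lambda$ and argue in the same way with $\eta-y$.

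\step3{Doubling of variables}
Let $\tilde v$ be the profile with the same thickness and with parameters $R'>R$, $\lambda'<\lambda$. Suppose that
\[
M:=\max\Big\{\frac{v(r,y)}{\tilde v(r',y')+|y-y'|}\colon0\le r'\le r\le R,\ \ y,y'\in[0,\eta]\Big\}>1.
\]
Fix a maximum point; clearly $r<R$. Below, $v$ is evaluated at $(r,y)$ and $\tilde v$ at $(r',y')$. The function $v-M\tilde v-M|y-y'|$ has its maximum, zero, at this point.

We first check that $y$ and $y'$ are interior. If $y=y'$ lies on a face, then $\partial_\nu(v-M\tilde v)=(\lambda'-\lambda)v<0$, which is impossible. If $y\ne y'$, we may assume $y>y'$ by symmetry. Then $y\ne\eta$, because $v_y<0$ on that face. If $y'=0$, then $\lambda'\tilde v=\tilde v_y\ge1$, so $v=M(\tilde v+y)$ violates \eqref{eq:barrier}.

Varying $y$ and $y'$, together and separately, we now find
\[
v_y=M\tilde v_y,\qquad v_{yy}\le M\tilde v_{yy},\qquad|\tilde v_y|\le1,
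\]
with $|\tilde v_y|=1$ if $y\ne y'$. Next we vary $r$ and $r'$, viewed as norms of points of $\R^4$. If $r'<r$, we vary them separately and find $v_r=\tilde v_r=0$. If $r'=r$, we vary them together and find $v_r=M\tilde v_r$. In this case $\tilde v_r\le0$, because $\tilde v(\cdot,y')$ attains its minimum over $[0,r]$ at $r$. In both cases,
\begin{equation}\label{eq:contr}
\mathcal Lv\le M\mathcal L\tilde v .
\end{equation}

Let $m:=-\tilde v_r\ge0$, and note that $rm=r'm$. By \eqref{eq:vr}, the numerator in the equation for $\tilde v$ satisfies
\[
\tilde N=2\tilde v(\tilde v_y^2-1)+2m(\tilde vm-2r')\le0 .
\]
The numerator for $v$ satisfies
\[
\frac NM=2\frac vM\big(M^2m^2+M^2\tilde v_y^2-1\big)-4r'm\ge\tilde N+2\tilde v(M^2-1)(m^2+\tilde v_y^2).
\]
Here we used that either $v=M\tilde v$, or else $v>M\tilde v$ and $\tilde v_y^2=1$. Thus either $N/M>\tilde N$, or $N/M\ge\tilde N=-2\tilde v<0$. Since $r^2+v^2>r'^2+\tilde v^2$, in both cases
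\[
\frac{\mathcal Lv}M=\frac{N/M}{r^2+v^2}>\frac{\tilde N}{r'^2+\tilde v^2}=\mathcal L\tilde v .
\]
This contradicts \eqref{eq:contr}, so $M\le1$. Letting $(R',\lambda')\to(R,\lambda)$ and using Lemma~\ref{lem:profile}, we get $v(r,y)\le v(r',y')+|y-y'|$ whenever $r'\le r$. That is, $v_r\le0$ and $|v_y|\le1$.

\step4{The limiting cases}
Let regular $(p_n,R_n)$ converge to $(p,R)$. The functions $v_n$ are equi-Lipschitz in $(r,z)$. By Lemma~\ref{lem:profile} they converge locally uniformly to $v$, so the bounds hold for $v$. The behavior of $\psi_{p,R}=\arctan(v/r)$ follows, as $v$ is positive and nonincreasing in $r$.

It remains to see that $\partial_rv_n\to\partial_rv$ locally uniformly. If $\eta>0$, this follows from interior estimates for \eqref{eq:psi}. If $\eta=0$, consider $v_n\exp(y(y-\eta_n)/\eps_n^2)$. By \eqref{eq:v}, this function satisfies the Neumann condition on the faces, and its Laplacian in $(r,y)$ is locally bounded in $\{r>0\}$, uniformly in $n$. After even reflections in $y$, it is therefore locally bounded in $C^{1,1/2}$.
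\end{proof}

\subsection{A lower bound for the energy of the phase}

\begin{lemma}\label{lem:phase}
Let $U\in H^1(B_R;\S^2)$ equal $H$ on $\partial B_R$, and extend it by $H$. Let $P(t)$ be the perimeter of $\{\psi>t\}$. Let $Y$ be a finite, possibly empty, union of disks whose radii add up to $K$. If $B_L\supset B_R\cup Y$, then
\[
\int_{B_L\setminus Y}\cos^2\psi\,|D\e|^2\ge2\pi\int_0^{\pi/2}\sin2t\,\log\frac{2\pi L}{P(t)+2\pi K}\d t .
\]
\end{lemma}
\begin{proof}
Suppose first that $U$ is smooth, and let $t\in(0,\pi/2)$ be a regular value of $\psi$. Take the closures of the disks of $Y$ and the convex hulls of the boundary curves of $\{\psi>t\}$. These are finitely many compact convex sets that cover $Y\cup\{\psi\ge t\}$. Their total perimeter is at most $P_0:=P(t)+2\pi K$.

Whenever two of the sets meet, we replace them by the convex hull of their union. The perimeter of a convex set is $\pi$ times its mean width, so the total perimeter does not increase. When the sets are disjoint, the degrees of $\e$ around them add up to one. We choose a set with nonzero degree and let it grow, by parallel sets, at unit speed. If it touches another set, we merge as before and choose again. There are only finitely many mergers.

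At time $s$ the total perimeter is at most $P_0+2\pi s$. Hence the integral of $|D\e|^2$ along the moving curve is at least $4\pi^2/(P_0+2\pi s)$. Up to time $S$, no point is swept twice, and the swept region lies in $B_{L+S}\cap\{\psi<t\}\setminus Y$. Since $\e=x'/r$ outside $B_L$, we obtain
\[
\int_{B_L\cap\{\psi<t\}\setminus Y}|D\e|^2\ge2\pi\log\frac{P_0+2\pi S}{P_0}-2\pi\log\frac{L+S}L .
\]
As $S\to\infty$, the right-hand side tends to $2\pi\log(2\pi L/P_0)$. We multiply by $\sin2t$ and integrate in $t$, using $\cos^2\psi=\int_\psi^{\pi/2}\sin2t\d t$.

A general $U$ is the strong $H^1$ limit of smooth $\S^2$-valued maps equal to $H$ near $\partial B_R$, by~\cite{SU}. Their tilts converge strongly in $H^1$, so the left-hand sides converge by \eqref{eq:split}. By the coarea formula $\int P_n\to\int P$, and along a subsequence $P\le\liminf P_n$ a.e. Hence $P_n\to P$ in $L^1$. Since $\log(1/s)\ge1-s$, Fatou's lemma concludes the proof.
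\end{proof}

\subsection{Symmetry of the minimizers in a cylinder}
For $U\in\mathcal H_R$, let $\psi^*(\cdot,z)$ be the symmetric decreasing rearrangement of $\psi(\cdot,z)$. Let $\varrho(t,z)$ be the radius of the disk $\{\psi^*(\cdot,z)>t\}$. For $0<t<\pi/2$ and $0<\varrho(t,z)<R$ we set
\[
\beta(t,z):=k_{p,R}(\varrho(t,z),z)\,\frac{\sin t\cos t}{\varrho(t,z)},
\]
and otherwise we set $\beta:=0$.

\begin{prop}\label{prop:stab}
If $(p,R)$ is regular and $U\in\mathcal H_R$, then
\begin{multline*}
2\big(F_p(U;B_R)-\pi\log R-\gamma(p,R)\big)\\
\ge\int_{B_R\times I}\big(|D\psi|-\beta(\psi,z)\big)_+^2+\frac{(\sin^2\psi^*-\sin^2\psi_{p,R})^2}{r^2}+\frac{|u\times\partial_zu|^2}{\eta^2}.
\end{multline*}
\end{prop}
\begin{proof}
By the P\'olya-Szeg\H o inequality on slices, and since rearrangement is a contraction in $L^2$, we have $\psi^*\in X_R$ and $\int|\partial_z\psi^*|^2\le\int|\partial_z\psi|^2$. The anchoring term is unchanged. Thus, by \eqref{eq:split},
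\begin{equation}\label{eq:vertical}
2G_p(U;B_R)\ge2G_p(U_{\psi^*};B_R)+\eta^{-2}\int|u\times\partial_zu|^2 .
\end{equation}
We now fix $z$ such that $\mathcal E:=\int_{B_R}|DU(\cdot,z)|^2<\infty$, and omit it from the notation. By Fubini's theorem,
\begin{equation}\label{eq:layer}
\int_{B_R}\frac{\cos^2\psi^*}{r^2}=2\pi\int_0^{\pi/2}\sin2t\,\log\frac R{\varrho(t)}\d t .
\end{equation}

\step1{$\psi^*$ has finite energy}
Lemma~\ref{lem:phase} and the bound $\int P\le C\sqrt{\mathcal E}$ give $\int\sin2t\,\log^+(1/P)\d t\le C(1+\mathcal E)$. Let $t>\pi/4$ and $s:=\pi/2-t$. Then
\[
\int_t^{t+s/2}P\le\int_{\{\psi>t\}}|D\psi|\le\sqrt{\pi\mathcal E}\,\varrho(t).
\]
By Jensen's inequality,
\[
\log\frac1{\varrho(t)}\le\log\frac{2\sqrt{\pi\mathcal E}}s+\frac2s\int_t^{t+s/2}\log^+\frac1P .
\]
We multiply by $\sin2t\le2s$ and integrate over $(\pi/4,\pi/2)$. For smaller $t$ we use the monotonicity of $\varrho$. It follows that \eqref{eq:layer} is at most $C(1+\mathcal E)$, which is integrable in $z$. So $E_p(\psi^*)<\infty$. By \eqref{eq:picone}, the function $\Phi:=k\,r^{-1}\sin\psi^*\cos\psi^*$ belongs to $L^2(B_R\times I)$.

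\step2{The estimate on a slice}
We reset $\beta(t)=0$ at the countably many levels $t$ with $|\{\psi=t\}|>0$. This does not change $(|D\psi|-\beta(\psi))_+$. Off these levels, $\varrho(\psi^*)=r$ and $\beta(\psi^*)=\Phi$ a.e. Equimeasurability and the coarea formula then give
\[
\int\beta(\psi)^2\le\int\Phi^2,\qquad\int_0^{\pi/2}2\pi\varrho\,\beta\d t=\int\Phi\,|\psi_r^*| .
\]
The isoperimetric inequality gives $P\ge2\pi\varrho$, and Lemma~\ref{lem:mono} gives $k\ge1$. Hence, for a.e.~$t$,
\[
2\beta\,(P-2\pi\varrho)\ge2\pi\sin2t\,\Big(\frac P{2\pi\varrho}-1\Big)\ge2\pi\sin2t\,\log\frac P{2\pi\varrho}.
\]
We use $|D\psi|^2\ge(|D\psi|-\beta)_+^2+2\beta|D\psi|-\beta^2$, the coarea formula, Lemma~\ref{lem:phase} with $Y=\emptyset$, and \eqref{eq:layer}:
\begin{align*}
\mathcal E-\int(|D\psi|-\beta(\psi))_+^2
&\ge\int_0^{\pi/2}\Big(2\beta P+2\pi\sin2t\log\frac{2\pi R}P\Big)\d t-\int_{B_R}\Phi^2\\
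&\ge\int_{B_R}\Big(2\Phi|\psi^*_r|-\Phi^2+\frac{\cos^2\psi^*}{r^2}\Big)\\
&=\int_{B_R}\Big(|DU_{\psi^*}|^2-(\psi^*_r+\Phi)^2\Big).
\end{align*}
We integrate in $z$, add \eqref{eq:vertical} and apply \eqref{eq:picone} to $\psi^*$. The term $(\psi_r^*+\Phi)^2$ cancels, and the claim follows because $k\ge1$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $(p_n,R_n)\to(p,R)$ with $\eta_n>0$ and $R_n<\infty$. Let $W_n\in\mathcal H_{R_n}$ satisfy $F_{p_n}(W_n;B_{R_n})-\pi\log R_n\to\gamma(p,R)$. Suppose that some horizontal translates of $W_n$ converge to $U$, weakly in $H^1(B_K\times I)$ for all $K$. Then $u\times\partial_zu=0$. For a.e.~$z$, the tilt $\psi(\cdot,z)$ of $U$ is continuous and tends to zero at infinity. Moreover, either $\max\psi(\cdot,z)<\pi/2$, or $\psi(\cdot,z)$ is a translate of $\psi_{p,R}(\cdot,z)$.
\end{lemma}
\begin{proof}
If $\eps_n=0$, we replace it by a positive number tending to zero, which does not change the energy of $W_n$. So $(p_n,R_n)$ is regular. By Lemma~\ref{lem:profile}, the three integrals in Proposition~\ref{prop:stab} tend to zero. The third one gives $u\times\partial_zu=0$.

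Let $\psi_n$ be the tilts of the translates. Along a subsequence, for a.e.~$z$, we have
\[
\int(|D\psi_n|-\beta_n(\psi_n,z))_+^2\d x'\to0,\qquad\psi_n\to\psi,\qquad\psi_n^*\to\psi_{p,R},
\]
the last two in $L^2_{\rm loc}(\R^2)$. Fix such a $z$, and let $\varrho\colon[0,\pi/2]\to[0,R]$ be the inverse of $\psi_{p,R}(\cdot,z)$. By monotonicity, $\varrho_n(\cdot,z)\to\varrho$ locally uniformly in $(0,\pi/2)$. By Lemma~\ref{lem:mono}, $\beta_n(\cdot,z)\to1/|\varrho'|$ in the same sense.

If $T$ is the truncation to a compact interval of $(0,\pi/2)$, it follows that
\[
|D\varrho(T\psi_n)|\le1+o(1)+C\big(|D\psi_n|-\beta_n(\psi_n,z)\big)_+ .
\]
Hence $\varrho(T\psi)$ is $1$-Lipschitz for every $T$. Therefore $s:=\varrho(\psi(\cdot,z))$ is either $1$-Lipschitz or identically $+\infty$. By Fatou's lemma, $|\{s<\tau\}|\le\pi\tau^2$ for $\tau<R$. So $\psi(\cdot,z)$ is continuous and tends to zero at infinity. Finally, if $s(a)=0$, then $\{s<\tau\}\supset B_\tau(a)$. The bound on the area then forces $s=\min(|x'-a|,R)$.
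\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cylinder}]
For $\eps>0$, Proposition~\ref{prop:stab} gives
\begin{equation}\label{eq:min}
\min_{\mathcal H_R}F_p(\cdot\,;B_R)=\pi\log R+\gamma(p,R)=F_p(V_{p,R};B_R).
\end{equation}
A strongly anchored map has the same energy for all $\eps\ge0$. So \eqref{eq:min} extends to $\eps=0$ by Lemma~\ref{lem:profile}.

Let $U$ be a minimizer, and apply Lemma~\ref{lem:rigid} to the constant sequence $U$. The first alternative is excluded, since $x'/r$ has no extension in $H^1(B_R;\S^1)$. Since $\psi=0$ for $r\ge R$, the translation is trivial and $\psi=\psi_{p,R}$. Therefore
\[
0=\int_{B_R\times I}\cos^2\psi\,\big(|D\e|^2-r^{-2}+\eta^{-2}|\partial_z\e|^2\big).
\]
On almost every circle centered on the axis, $\e$ has degree one, so the integral of $|D\e|^2-r^{-2}$ over the circle is nonnegative. It follows that $\e$ is a constant rotation of $x'/r$, and the rotation is trivial by the boundary condition. Finally, $U_3$ has a constant sign.
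\end{proof}

\subsection{Compactness of almost minimizing cores}

\begin{prop}\label{prop:core}
Let $|p_n|=1$, $\eta_n>0$, $p_n\to\omega$ and $R_n\to\infty$. Let $W_n\in\mathcal H_{R_n}$ satisfy $W_{n,3}\ge0$ and $F_{p_n}(W_n;B_{R_n})-\pi\log R_n\to\gamma(\omega)$. Then, along a subsequence, there are points $b_n$ and a rotation $\mathcal R$ about the vertical axis such that, for every $K$,
\begin{gather*}
W_n(b_n+\cdot,\cdot)\to\mathcal RV_\omega\quad\text{in }H^1(B_K\times I),\\
F_{p_n}(W_n;B_K(b_n))\to F_\omega(V_\omega;B_K).
\end{gather*}
Moreover, $F_{p_n}(W_n;B_1(b_n'))\to0$ whenever $|b_n'-b_n|\to\infty$.
\end{prop}
\begin{proof}
\step1{Local bounds}
Let $A_n:=\frac12\int|D\psi_n|^2+G_{p_n}(W_n;\R^2)$. By Lemma~\ref{lem:GL} and the coarea formula,
\[
\iint\sin2t\,P_n(t,z)\d t\d z=\int|D\sin^2\psi_n|\le4A_n .
\]
Lemma~\ref{lem:phase} and Jensen's inequality then give
\[
\frac12\int_{(B_L\setminus Y)\times I}\cos^2\psi_n|D\e_n|^2\ge\pi\log\frac L{K+A_n}.
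\]
With $Y=\emptyset$, this yields $A_n-\pi\log A_n\le C$, so $A_n$ is bounded. In particular, $\psi_n$ and $\partial_zW_n$ are bounded in $L^2(\R^2\times I)$. For any finite union $Y$ of disks with radii adding up to $K$, we obtain
\begin{equation}\label{eq:local}
F_{p_n}(W_n;Y)\le\pi\log(K+C)+\gamma(\omega)+o(1),
\end{equation}
with $o(1)$ independent of $Y$.

\step2{Choice of the centers}
Fix $\zeta\in C_c^\infty(B_2;[0,1])$ with $\zeta=1$ on $B_1$, and set
\[
m(w;b,K):=\frac1\pi\int\zeta\Big(\frac{x'-b}K\Big)\det Dw\d x'.
\]
An integration by parts gives, with norms in $L^2(B_{2K}(b))$,
\begin{equation}\label{eq:jac}
|m(w;b,K)-m(w';b,K)|\le CK^{-1}\|w-w'\|\,\big(\|Dw\|+\|Dw'\|\big).
\end{equation}
Let $\bar w_n$ be the vertical average of the horizontal part of $W_n$. We claim that there is $K_0$ with the following property. If $K\ge K_0$ and $m(\bar w_n;b,2K)\ge1/2$, then $m(\bar w_n;b',K)\ge1/2$ for some $b'$ with $|b'-b|\le4K$.

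Otherwise, take counterexamples with $K\to\infty$, and rescale $B_{6K}(b)$ to $B_6$. By \eqref{eq:local} and Lemma~\ref{lem:GL}, Proposition~\ref{prop:GL}(a) applies with $N=1$. The rescaled Jacobians must converge to $\pi\delta_a$ with $|a|<4$. Then $b'=b+Ka$ gives a contradiction.

Let $K_j:=2^jK_0$. We have $m(\bar w_n;0,K_j)=1$ once $K_j\ge R_n$. Descending from there, we find points $b_n^j$ with $m(\bar w_n;b_n^j,K_j)\ge1/2$ and $|b_n^j-b_n^0|\le4K_j$. By \eqref{eq:local}, a subsequence of $W_n(b_n^0+\cdot,\cdot)$ converges to a map $U$, weakly in $H^1(B_K\times I)$ for all $K$. The limit has $\psi,\partial_zU\in L^2(\R^2\times I)$ and
\begin{equation}\label{eq:limitbound}
F_\omega(U;B_K)\le\pi\log(K+C)+\gamma(\omega).
\end{equation}
By the weak continuity of Jacobians, there are points $b^j$ with $|b^j|\le4K_j$ and $m(\bar u;b^j,K_j)\ge1/2$.

\step3{The tilt of the limit}
By \eqref{eq:limitbound}, $\sum_jK_j^{-2}\int_{B_{6K_j}\times I}|DU|^2<\infty$. Hence $\|Du(\cdot,z)\|_{L^2(B_{6K_j})}=o(K_j)$ for a.e.~$z$, and the same holds for $\bar u$. Fix such a $z$, for which also $\psi(\cdot,z)\in L^2$ and the conclusion of Lemma~\ref{lem:rigid} holds.

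Let $w:=u/\max(|u|,1/2)$ on this slice. Then $w-\bar u\in L^2(\R^2)$, so \eqref{eq:jac} gives $\liminf_jm(w;b^j,K_j)\ge1/2$. On the other hand, $\det Dw$ has compact support and integral $\pi q$, where $q$ is the degree of $\e(\cdot,z)$ on large circles. Thus $m(w;b^j,K_j)=q\,\zeta(-b^j/K_j)+o(1)$, and so $q\ge1$. This excludes the first alternative in Lemma~\ref{lem:rigid}. Therefore
\[
\psi(x',z)=\psi_{\omega,\infty}(|x'-a(z)|,z)\qquad\text{for some }a(z)\in\R^2.
\]

\step4{The direction of the limit}
Both $\psi$ and $\psi_{\omega,\infty}$ are absolutely continuous functions of $z$ with values in $L^2(\R^2)$. Translating $\psi_{\omega,\infty}(\cdot,z)$ by $a$ changes it by at least $c\min(|a|,1)$ in $L^2$, locally uniformly in $z\in I$. Hence $a(\cdot)$ is locally absolutely continuous, and $a(I)$ is a null set. On almost every vertical line, $u$ does not vanish and $u\times\partial_zu=0$. So $\e=\e(x')$.

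For a.e.~$z$, this map is locally $H^1$ away from $a(z)$, and has nonzero degree around $a(z)$. Thus $a$ is constant. We set $b_n:=b_n^0+a$ and translate so that $a=0$. Then
\[
F_\omega(U;B_K)=F_\omega(V_\omega;B_K)+\frac12\int_{B_K\times I}\cos^2\psi\,(|D\e|^2-r^{-2}).
\]
The last integrand has nonnegative integral on almost every circle. Letting $K\to\infty$ and using \eqref{eq:limitbound}, we see that these integrals vanish. Since $q\ge1$, the map $\e$ is a constant rotation of $x'/r$. Hence $U=\mathcal RV_\omega$.

\step5{Convergence of the energy}
By \eqref{eq:local} on $B_{K'}(b_n)$ and semicontinuity on $B_{K'}\setminus B_K$,
\[
\limsup_nF_{p_n}(W_n;B_K(b_n))\le\pi\log(K'+C)+\gamma(\omega)-F_\omega(V_\omega;B_{K'}\setminus B_K).
\]
The right-hand side tends to $F_\omega(V_\omega;B_K)$ as $K'\to\infty$. So the energies converge, and the convergence is strong. For the last claim, apply \eqref{eq:local} to $Y=B_K(b_n)\cup B_1(b_n')$, and let first $n\to\infty$ and then $K\to\infty$.
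\end{proof}

\section{The $\Gamma$-convergence result}

\subsection{An interpolation lemma}
The following lemma replaces the interpolation lemma of~\cite{CS}. We smooth in the angular variable only, so that strong anchoring is preserved.

\begin{lemma}\label{lem:interp}
Let $p_n\to0$ with $\eta_n>0$, and let $\Gamma=\partial B_\rho$, with arc length $s$. Let $T_n\in H^1(\Gamma\times I;\S^2)$ satisfy
\begin{equation}\label{eq:surface}
\int_{\Gamma\times I}\big(|\partial_sT_n|^2+\eta_n^{-2}|\partial_zT_n|^2\big)+\eps_n^{-2}\int_{\Gamma\times\{0,1\}}T_{n,3}^2\le M.
\end{equation}
Suppose that $\int_IT_n\d z\to(h,0)$ in $L^2(\Gamma)$, with $h\in H^1(\Gamma;\S^1)$. Then there are $\delta_n\to0$ and $\S^2$-valued maps $Z_n$ on $(B_{\rho+\delta_n}\setminus B_\rho)\times I$, with inner trace $T_n$ and outer trace $(h(\rho x'/r),0)$, such that $F_{p_n}(Z_n;B_{\rho+\delta_n}\setminus B_\rho)\to0$. If $T_{n,3}\ge0$, then $Z_{n,3}\ge0$.
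\end{lemma}
\begin{proof}
We drop the index $n$. For $0<t\le\ell$, let $T^t(s,z)$ be the mean of $T(\cdot,z)$ on the arc $J$ of center $s$ and length $2t$. Choose an interval $I'\subset[0,1]$ that contains $z$ and has length $\min(1,t/\eta)$. Let $c$ be the mean of $T$ on $J\times I'$. The trace and Poincar\'e inequalities give
\[
\frac1{2t}\int_J|T(\cdot,z)-c|^2\le C\int_{J\times I'}\Big(\frac t{|I'|}|\partial_sT|^2+\frac{|I'|}t|\partial_zT|^2\Big)\le CM\ell .
\]
Hence $1-|T^t|^2\le CM\ell$ everywhere. The vertical averages of $T_n$ are bounded in $H^1(\Gamma)$, so they converge uniformly. For $t=\ell$ we have $I'=[0,1]$, and the estimate shows that $\sigma:=\ell+\sup|T^\ell-(h,0)|\to0$.

Let $\hat Z:=T^{r-\rho}$ for $\rho<r<\rho+\ell$. On the next layer, of width $\sigma$, let $\hat Z$ interpolate linearly in $r$ between $T^\ell$ and $(h,0)$. Then $|\hat Z|\to1$ uniformly, and we set $Z:=\hat Z/|\hat Z|$. Averaging does not increase any term of \eqref{eq:surface}, and $\|\partial_tT^t\|_{L^2}\le\|\partial_sT\|_{L^2}$. So the energy of $Z$ is $O(\ell+\sigma)$.
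\end{proof}

\subsection{$\Gamma$-convergence analysis}
By \eqref{eq:gscaling} and Lemma~\ref{lem:profile}, as $p\to0$ with $\rho$ fixed,
\begin{equation}\label{eq:gammas}
\gamma(p)=\pi|\log\ell|+\gamma(p/\ell)=\pi|\log\ell|+O(1),\qquad\gamma(p,\rho)-\gamma(p)\to0 .
\end{equation}
Compactness of sequences with energy at most $N\gamma(p_n)+C$ therefore follows from Lemma~\ref{lem:GL} and Proposition~\ref{prop:GL}.

\begin{theorem}\label{th:Gamma}
Let $p_n\to0$ with $\eta_n>0$. Let $a_1,\dots,a_N\in\Omega$ be distinct, and let $d_j\in\{\pm1\}$ with $\sum d_j=d$.
\begin{enumerate}[label=(\roman*)]
\item \emph{$\Gamma$-liminf inequality.} If $U_n\in\mathcal A_g$ and $\det D\bar u_n\to\pi\sum_jd_j\delta_{a_j}$ in $\mathcal D'(\Omega)$, then
\[
\liminf_n\big(F_{p_n}(U_n)-N\gamma(p_n)\big)\ge W_g(\a,\db).
\]
\item \emph{$\Gamma$-limsup inequality.} There is such a sequence for which
\[
F_{p_n}(U_n)-N\gamma(p_n)\to W_g(\a,\db).
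\]
\end{enumerate}
\end{theorem}
\begin{proof}
\step1{The energy away from the vortices}
We may assume that the lower limit is a finite limit. By Proposition~\ref{prop:GL}(c) and Lemma~\ref{lem:GL},
\[
\limsup_nF_{p_n}(U_n;\Omega_\rho)\le\pi N|\log\rho|+C.
\]
Along a subsequence, $U_n\to U^\infty:=(w,0)$ in $L^2(Q)$ and weakly in each $H^1(\Omega_\rho\times I)$. Since $F_{p_n}$ is quadratic,
\begin{equation}\label{eq:outer}
F_{p_n}(U_n;\Omega_\rho)=\frac12\int_{\Omega_\rho}|Dw|^2+F_{p_n}(U_n-U^\infty;\Omega_\rho)+o(1).
\end{equation}
In polar coordinates about $a_j$, write $w=\exp(i(d_j\theta+\chi_j))$. On an annulus, $\int|Dw|^2=\int(r^{-2}+|D\chi_j|^2)$. So the upper bound above gives $D\chi_j\in L^2$ near $a_j$. Thus $w=u^*\exp(i\varphi)$ with $\varphi\in H^1_0(\Omega)$. The field $u^*\times Du^*$ is divergence-free, and its normal component on $\partial B_\rho(a_j)$ is bounded. Integrating the cross term by parts, we get
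\begin{equation}\label{eq:W}
\frac12\int_{\Omega_\rho}|Dw|^2+\pi N\log\rho=W_g(\a,\db)+\frac12\int_\Omega|D\varphi|^2+o_{\rho\to0}(1).
\end{equation}

\step2{Lower bound}
By Fatou's lemma, for a.e.~small $\rho$ there is a subsequence along which the traces of $U_n$ on all the sets $\partial B_\rho(a_j)\times I$ satisfy the assumptions of Lemma~\ref{lem:interp}, with $h=w$. Since $D\chi_j\in L^2$, we can let $\rho\to0$ through such radii so that $\sum_j\int_0^{2\pi}|\partial_\theta\chi_j(\rho,\theta)|^2\d\theta\to0$.

Fix one of these radii, and define $W_{n,j}$ on $B_{2\rho}(a_j)\times I$ as follows. For $r<\rho$ it equals $U_n$. For $\rho<r<\rho+\delta_n$ it is given by Lemma~\ref{lem:interp}. For $\rho+\delta_n<r<2\rho$ it is the horizontal map $\exp(i(d_j\theta+\chi))$, where $\chi$ interpolates linearly in $r$ between $\chi_j(\rho,\theta)$ and its mean value. Then
\[
F_{p_n}(W_{n,j};B_{2\rho}(a_j))\le F_{p_n}(U_n;B_\rho(a_j))+\pi\log2+o_{\rho\to0}(1)+o_{n\to\infty}(1).
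\]
Up to a translation and an isometry of the horizontal plane of the target, $W_{n,j}$ belongs to $\mathcal H_{2\rho}$. By \eqref{eq:min},
\[
\mathcal X_{n,j}:=F_{p_n}(W_{n,j};B_{2\rho}(a_j))-\pi\log(2\rho)-\gamma(p_n)\ge0 .
\]
Combining these facts with \eqref{eq:outer} and \eqref{eq:W}, we obtain
\begin{multline}\label{eq:refined}
F_{p_n}(U_n)-N\gamma(p_n)\ge W_g(\a,\db)+\frac12\int_\Omega|D\varphi|^2+F_{p_n}(U_n-U^\infty;\Omega_\rho)\\
+\sum_j\mathcal X_{n,j}-o_{\rho\to0}(1)-o_{n\to\infty}(1).
\end{multline}
This proves (i).

\step3{Upper bound}
Near $a_j$ we have $u^*=\exp(i(d_j\theta+\chi_j))$ with $\chi_j$ smooth. We use $(u^*,0)$ on $\Omega_{2\rho}$. On $B_{2\rho}(a_j)\setminus B_\rho(a_j)$ we interpolate between $\chi_j$ and the constant $\chi_j(a_j)$, with energy $\pi\log2+O(\rho^2)$. On $B_\rho(a_j)$ we use $V_{p_n,\rho}$, suitably rotated, and reflected if $d_j=-1$. The total energy is
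\[
W_g(\a,\db)+N\gamma(p_n,\rho)+o_{\rho\to0}(1).
\]
By \eqref{eq:gammas}, we can let $\rho=\rho_n\to0$ so slowly that (ii) holds. The Jacobian of $\bar u_n$ is supported in the disks $\bar B_{\rho_n}(a_j)$, with integral $\pi d_j$ on each. By Proposition~\ref{prop:GL}(a), it converges to $\pi\sum d_j\delta_{a_j}$.
\end{proof}

\section{Equilibrium configurations}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\step1{The limit map}
Theorem~\ref{th:Gamma}(ii) gives $\limsup(F_{p_n}(U_n)-d\gamma(p_n))\le\inf W_g$. By Lemma~\ref{lem:GL} and Proposition~\ref{prop:GL}, every subsequence has a further subsequence along which $\det D\bar u_n\to\pi\sum_{j=1}^d\delta_{a_j}$ and \eqref{eq:refined} applies. Hence $\a$ minimizes $W_g$, $\varphi=0$, and \eqref{eq:expansion} holds.

The quantity $F_{p_n}(U_n-U^\infty;\Omega_\rho)$ is monotone in $\rho$, and \eqref{eq:refined} can be applied to any subsequence. Therefore this quantity tends to zero for every $\rho>0$. Since $|U_n|=1$, convergence in $L^2$ implies convergence in every $L^q$ with $q<\infty$. This proves (i)--(iii).

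\step2{The cores}
By \eqref{eq:refined} and a diagonal argument, we find a subsequence and radii $\rho_n\to0$, with $\rho_n/\ell_n\to\infty$, such that $\mathcal X_{n,j}\to0$ and
\begin{equation}\label{eq:far}
F_{p_n}(U_n-U^\infty;\Omega_{\rho_n/2})+\sup_b\int_{B_{\ell_n}(b)\cap\Omega_{\rho_n/2}}|Du^*|^2\to0 .
\end{equation}
We may also require that $W_{n,j}$ has bounded energy on $B_{2\rho_n}(a_j)\setminus B_{\rho_n/2}(a_j)$, that $p_n/\ell_n\to\omega$, and that the rotations relating $W_{n,j}$ to $\mathcal H_{2\rho_n}$ converge.

After a dilation by $\ell_n$, Proposition~\ref{prop:core} applies to $W_{n,j}$ and yields centers $b_{n,j}$. Since $F_\omega(V_\omega;B_K)\to\infty$ as $K\to\infty$, the bound on the annulus forces $|b_{n,j}-a_j|\le\frac34\rho_n$ for large $n$. As $W_{n,j}=U_n$ on $B_{\rho_n}(a_j)$, statement (iv) follows.

Finally, for large $n$, any set $B_{\ell_n}(b)\cap\Omega$ lies either in some $B_{\rho_n}(a_j)$ or in $\Omega_{\rho_n/2}$. So (v) follows from Proposition~\ref{prop:core} and \eqref{eq:far}.
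\end{proof}

To count the boojums, we recall some facts on stationary harmonic maps from domains of $\R^3$ into $\S^2$. Let $\mathbb B_\tau(x)$ denote a ball in $\R^3$, and let $\Theta_U(x,\tau):=\tau^{-1}\int_{\mathbb B_\tau(x)}|\nabla U|^2$.
\begin{enumerate}[label=(S\arabic*)]
\item $\Theta_U(x,\cdot)$ is nondecreasing. It is constant only if $U$ is homogeneous about $x$, and weak limits of blow-ups at a point are homogeneous.
\item If $\Theta_U(x,\tau)$ is below a universal constant, then $U$ is smooth in $\mathbb B_{\tau/2}(x)$, with uniform estimates~\cite{Ev}.
\item If $U_n\rightharpoonup U$ in $H^1$, then along a subsequence $|\nabla U_n|^2\d x$ converges to $|\nabla U|^2\d x+\theta\,\mathcal H^1|_\Sigma$, where $\Sigma$ is rectifiable. At almost every point of $\Sigma$, the density $\theta$ is a finite sum of energies of nonconstant harmonic maps $\S^2\to\S^2$~\cite{Lin,LR}. Each such energy is at least $8\pi$.
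\end{enumerate}
If $\Sigma$ has positive length, the normalized limit measure of small balls centered at its generic points is at least $16\pi-o(1)$. So the convergence in (S3) is locally strong whenever $\limsup_n\Theta_{U_n}(x,\tau)\le8\pi$ for all $x$ and $\tau$. In particular, $\Theta_U(x,0^+)\ge8\pi$ at every singular point. Otherwise the blow-ups would converge strongly, and their limit would give a nonconstant harmonic sphere with energy less than $8\pi$.

\begin{proof}[Proof of Theorem~\ref{th:boojums}]
It is enough to consider a sequence of minimizers as in Theorem~\ref{th:main}, with $\eps_n=0$. Then $\ell_n=\eta_n$ and $\omega=(0,1)$. After a horizontal dilation by $\eta_n$, the energy is the usual Dirichlet integral.

We extend the rescaled maps across the faces, evenly in $u$ and oddly in $U_3$. The extensions are stationary harmonic maps. Indeed, near a face, any inner or outer variation splits into a symmetric and an antisymmetric part. The symmetric part is admissible, and the first variation along the antisymmetric part vanishes by symmetry.

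\step1{The boojums of the profile}
The extension $V$ of $V_\omega$ is stationary, being a strong limit of stationary maps. We have $V=(x',v)/\sqrt{r^2+v^2}$, where $v$ is Lipschitz by Lemma~\ref{lem:mono}, and vanishes only for $z\in\mathbb Z$. So $V$ is locally Lipschitz, hence smooth, outside $\{0\}\times\mathbb Z$.

Along a subsequence, $v(\delta x)/\delta$ converges locally uniformly to some $v_0$ as $\delta\to0$. By (S1), $(x',v_0)/\sqrt{r^2+v_0^2}$ is a homogeneous harmonic map. Its restriction to $\S^2$ is therefore conformal or anticonformal. It is also equivariant, fixes the equator, and maps the upper hemisphere into itself. So it is the identity, and $v_0=z$.

Consequently, the blow-ups of $V$ are locally equi-Lipschitz away from the origin, and they converge smoothly there to $x/|x|$. Thus $\Theta_V(0,0^+)=8\pi$, and $V$ has degree one on small spheres about the origin. By uniqueness, $V_\omega$ is symmetric under $z\mapsto1-z$, so the point $(0,1)$ is treated in the same way.

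\step2{Existence and uniqueness of the boojums}
Let $\hat U_n$ be the extension of $\mathcal R_j^{-1}U_n(b_{n,j}+\eta_nx',z)$. By Theorem~\ref{th:main}(iv) and (S2), $\hat U_n\to V$ smoothly away from $\{0\}\times\mathbb Z$. Because of the degree, $\hat U_n$ has a singular point that tends to the origin. It lies on the face $z=0$, since minimizers are smooth in $Q$.

Suppose that there are two such points, $x_n\neq\tilde x_n$. By strong convergence, (S1) and Step~1, we have $\limsup\Theta_{\hat U_n}(\xi_n,\tau_n)\le8\pi$ whenever $\xi_n\to0$ and $\tau_n\to0$. Hence a subsequence of $\hat U_n(x_n+|x_n-\tilde x_n|\,\cdot)$ converges strongly to a stationary map $Z$ with $\Theta_Z\le8\pi$ everywhere. At the origin and at a point of the unit sphere, $\Theta_Z\ge8\pi$ for all radii.

By (S1), $Z$ is homogeneous about both points. So it is invariant along the line through them, and homogeneous in the two remaining variables. Such a map has locally finite energy only if it is constant. This contradicts $\Theta_Z(0,1)=8\pi$.

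\step3{No other singular points}
Fix $c>0$. Theorem~\ref{th:main}(v) and (S2) exclude singular points $(x_n',z_n)$ with $\operatorname{dist}(x_n',\partial\Omega)\ge c\eta_n$ and $\min_j|x_n'-b_{n,j}|/\eta_n\to\infty$. This proves the statement for $g\in H^{1/2}$.

Now let $g$ be Lipschitz. It remains to exclude a singular point on a face, at distance $\delta_n=o(\eta_n)$ from $\partial\Omega$. We use the variables of \eqref{eq:phys}, centered at the nearest point of the edge of the slab. We flatten $\partial\Omega$ by a change of $x'$ whose differential at the center is an isometry. We also multiply $u_n$ by $\exp(-i\phi(x'))$, where $\phi$ is a Lipschitz extension of a local phase of $g$. The new map is constant on the lateral side, and horizontal on the face. Let $J(\tau)$ be its Dirichlet integral on the quarter ball of radius $\tau\le\eta_n/2$.

These operations change the Dirichlet integral on the quarter ball by at most $C\tau J(\tau)+C\tau^2$, and likewise for competitors. The homogeneous extension from the spherical part of the boundary is an admissible competitor. Hence $J\le(1+C\tau)\tau J'+C\tau^2$, which gives $(J/\tau)'\ge-CJ/\tau-C$. By Theorem~\ref{th:main}(v),
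\[
\frac{J(3\delta_n)}{\delta_n}\le C\,\frac{J(\eta_n/2)}{\eta_n}+C\eta_n\to0 .
\]
By (S2), applied to the reflected map, the point is not singular.
\end{proof}

\end{document}
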